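\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem, url}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the silver ratio bound]{A short proof of the silver ratio bound for orientation-reversing pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lanneau, Liechti and Tsang proved that $(1+\sqrt2)^2$ is an asymptotically sharp lower bound for the normalized stretch factor of an orientation-reversing fully-punctured pseudo-Anosov map with at least two puncture orbits and Euler characteristic at most $-4$. We give a short, self-contained proof. It rests on two properties of a transition matrix with spectral radius $\lambda$: the number $-1/\lambda$ is an eigenvalue, and the characteristic polynomial is palindromic modulo $2$.
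\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The least stretch factor of a pseudo-Anosov map is known for very few surfaces; see \cite{LS20, DLLP26} for the orientation-reversing problem in small genus. More can be said when the map $f\colon S\to S$ is fully-punctured, meaning that its invariant foliations are singular only at punctures. If such a map preserves orientation and has at least two puncture orbits, then Hironaka and Tsang \cite{HT25} showed that its normalized stretch factor $\lambda(f)^{-\chi(S)}$ is at least $\mu^4$, where $\mu$ is the golden ratio.

Lanneau, Liechti and Tsang found the orientation-reversing counterpart, which involves the silver ratio $\sigma=1+\sqrt2$. The purpose of this article is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{LLT24}}] \label{thm:main}
Let $S$ be an orientable surface of finite type with $-\chi(S)\ge4$. Every fully-punctured pseudo-Anosov map $f$ of $S$ that reverses orientation and has two or more puncture orbits satisfies
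$$\lambda(f)^{-\chi(S)}\ge\sigma^2.$$
Furthermore, for each $k\ge2$ there is such a map $f_k$ on a surface of Euler characteristic $-2k$, and $\lambda(f_k)^{2k}\to\sigma^2$ as $k\to\infty$.
\end{thm}

We deduce the inequality from a statement about matrices. A polynomial $p$ of degree $d$ is \textbf{palindromic} if $t^dp(1/t)=p(t)$.

\begin{thm} \label{thm:matrix}
Let $A$ be a primitive nonnegative integer matrix of size $n\ge4$, with spectral radius $\lambda$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $-1/\lambda$ is an eigenvalue of $A$, and
\item the characteristic polynomial of $A$ is palindromic modulo $2$.
\end{enumerate}
Then $\lambda^n\ge\sigma^2$.
\end{thm}

This contains \cite[Theorem 4.1]{LLT24}. That theorem assumes that $A$ is skew-reciprocal up to cyclotomic factors: apart from roots of unity, its spectrum is invariant under $t\mapsto-1/t$. This assumption implies (a) and (b).

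\textbf{Outline of the proof of Theorem \ref{thm:main}.}
The argument in \cite{LLT24} has three stages. Skew-reciprocity up to cyclotomic factors is derived from folding sequences of train tracks, the Thurston symplectic form, and a description of its radical. Next, as in Liechti's earlier work \cite{Lie24}, McMullen's classification of curve graphs \cite{McM15} leaves five families of polynomials. The last and longest stage finds the roots of unity that can occur in these families, divides them out, and examines the quotients.

Our main observation is that the roots of unity can be ignored. Evaluating the characteristic polynomial at $\lambda$ and at $-1/\lambda$ gives two equations between real numbers, and comparing them settles each case in a few lines. This also shortens the topology, since only (a) and (b) have to be checked. For (a) we write down an eigenvector, and (b) comes from homology modulo $2$. In place of McMullen's classification we prove one lemma that looks at four cycles of a directed graph. The maps $f_k$ are obtained by gluing parallelograms.

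We take three things from earlier work: the Markov partition of \cite{HT25}, the idea of using condition (b), which is \cite[Lemma 3.7]{LLT24}, and the stretch factors of the examples, which are those of \cite[Proposition 5.1]{LLT24}. Other borrowed ideas are credited where they appear. Only textbook facts are used without proof.

\textbf{Organization.}
Section \ref{sec:background} constructs the transition matrix, and Section \ref{sec:properties} verifies (a) and (b) for it. Theorem \ref{thm:matrix} is proved in Section \ref{sec:cycles}. Section \ref{sec:sharpness} contains the examples, and Section \ref{sec:discussion} comments on the limits of the method.

\section{Background} \label{sec:background}

\subsection{Pseudo-Anosov maps}

Write $S=\bar S\setminus X$, where $\bar S$ is a closed connected oriented surface and $X$ is the finite set of punctures. A homeomorphism $f$ of $S$ is a \textbf{fully-punctured pseudo-Anosov map} with \textbf{stretch factor} $\lambda>1$ if $S$ has a flat structure of the following kind. The changes of charts have the form $\xi\mapsto\pm\xi+\text{const}$, each puncture is a cone point whose angle is a positive multiple of $\pi$, and $f$ is affine with derivative $\mathrm{diag}(\pm\lambda,\pm\lambda^{-1})$. The invariant foliations are the horizontal and vertical ones. A \textbf{prong} is a leaf issuing from a puncture.

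We use the following standard facts \cite[Expos\'es 9 and 10]{FLP12}; if $f$ reverses orientation, they follow from the same facts for $f^2$. No leaf is closed or has both ends at punctures. Every half-leaf that does not end at a puncture is dense. The map $f$ is topologically mixing.

For the rest of this section and the next, $f$ is such a map with at least two puncture orbits, and $n=-\chi(S)$.

\subsection{A Markov partition}

The following construction is due to Hironaka and Tsang \cite[Section 3]{HT25}; see also \cite[Theorem 2.4]{LLT24}.

Split $X$ into nonempty $f$-invariant sets $X_h$ and $X_v$. Let $U_0$ consist of $X_h$ and the initial segments of length $\ell$ of all horizontal prongs at $X_h$. We choose $\ell>0$ so that the far ends of these segments lie on no vertical prong, which excludes only countably many values. Let $V$ consist of $X_v$ and the vertical prongs at $X_v$, each stopped when it first meets $U_0$. Finally, obtain $U$ from $U_0$ by prolonging each segment until it next meets $V$.

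Each of $U$ and $V$ is a disjoint union of stars centered at punctures. We call the outer ends of the stars \textbf{tips}. The set $U\cap V$ consists exactly of the tips, and at each tip one star ends on another in a T-junction.

Since $f(U_0)\supset U_0$, the arms of $f(V)$ stop no later than those of $V$. The arms of $f(U)$ are longer than $\ell$ and end on $f(V)$. Hence
\begin{equation} \label{eq:markov}
f(V)\subset V \qquad\text{and}\qquad f(U)\supset U.
\end{equation}

\begin{lemma} \label{lem:rectangles}
The complement of $U\cup V$ consists of exactly $n$ open rectangles $R_1,\dots,R_n$.
\end{lemma}

\begin{proof}
Cut $\bar S$ along $U\cup V$. Each piece is a compact flat surface without interior cone points. Consecutive arms of a star make an angle $\pi$, so the boundary is geodesic except for corners of angle $\pi/2$, two at each tip. Every boundary circle has a corner, because a path along the side of a star eventually reaches a tip. By Gauss--Bonnet, each piece is a disc with four corners, that is, a rectangle.

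If there are $N$ rectangles, then counting corners shows that there are $2N$ tips. The graph $U\cup V$ consists of $|X|$ trees joined at the tips. Therefore $\chi(\bar S)=(|X|-2N)+N$, and $N=-\chi(S)$.
\end{proof}

A \textbf{crossing} of $R_i$ is a horizontal segment that runs through $R_i$ from one vertical side to the other.

\begin{lemma} \label{lem:matrix}
There is a primitive $n\times n$ matrix $A$ with spectral radius $\lambda$ such that the image under $f$ of any crossing of $R_i$ is a concatenation of crossings, exactly $A_{ij}$ of which are crossings of $R_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:markov}, the open rectangle $f(R_i)$ misses $U$ and has its vertical sides in $V$. It contains no tip and no puncture, so $V$ meets it in segments of full height. These cut it into smaller rectangles, each of which lies in some $R_j$ and is as wide as $R_j$. Let $A_{ij}$ count those that lie in $R_j$.

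The widths of the $R_i$ form a positive vector $w$ with $Aw=\lambda w$, so the spectral radius is $\lambda$. The rectangle $f^m(R_i)$ is cut up in the same way, with $(A^m)_{ij}$ pieces in $R_j$. As $f$ is mixing, $A^m$ is positive for large $m$.
\end{proof}

\section{Two properties of the transition matrix} \label{sec:properties}

\subsection{The eigenvalue $-1/\lambda$}

The eigenvector below is analogous to the suspension data of Veech's zippered rectangles \cite{Vee82}.

\begin{prop} \label{prop:eigenvalue}
If $f$ reverses orientation, then $-1/\lambda$ is an eigenvalue of $A$.
\end{prop}

\begin{proof}
Let $c$ be a horizontal segment that is a concatenation of crossings, and choose a direction of travel on it. At a point of $c\cap V$, define the \textbf{offset} to be the distance along $V$ to the center of the star, with a plus sign if we turn left to get there and a minus sign if we turn right. Put
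$$z(c)=(\text{offset at the end of }c)-(\text{offset at the start of }c).$$
Reversing the direction exchanges start with end and left with right, so it does not change $z(c)$. Clearly $z$ is additive under concatenation. Sliding a crossing vertically inside its rectangle changes both offsets by the same amount, so $z$ takes a single value $z_i$ on the crossings of $R_i$.

The map $f$ sends $V$ into $V$, divides vertical lengths by $\lambda$, and exchanges left with right. Thus $z(f(c))=-z(c)/\lambda$. By Lemma \ref{lem:matrix},
$$\sum_j A_{ij}z_j=-z_i/\lambda \qquad\text{for all } i.$$

It remains to see that some $z_i$ is nonzero. A horizontal leaf that is not a prong misses $U$ and is dense. It is therefore a concatenation of crossings that meets $V$ in infinitely many points. If all $z_i$ vanished, these points would all have the same offset. But only finitely many points of $V$ lie at a given distance from the center of their star.
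\end{proof}

\subsection{Reciprocity modulo two}

Related homological arguments appear in \cite{BBK12} and \cite{LS20}.

\begin{prop} \label{prop:parity}
The characteristic polynomial $P$ of $A$ is palindromic modulo $2$.
\end{prop}

\begin{proof}
We use homology with coefficients in $\FF_2$. Let $Y=\bar S\setminus X_h$ and
$$H=H_1(Y,V)\cong H_1(Y,X_v).$$
Since $X_h$ and $X_v$ are nonempty, the pair $(Y,X_v)$ has no homology in other degrees. Hence $\dim H=|X_v|-\chi(Y)=n$. All crossings of $R_i$ define the same class $c_i\in H$, and $f_*c_i=\sum_jA_{ij}c_j$.

Extend a crossing of $R_i$ along $V$ to a path with ends in $X_v$. Extend a vertical segment spanning $R_j$ along $U$ to a path with ends in $X_h$. The first path avoids the tips of $V$ and the second avoids the tips of $U$. So they meet once, transversely, if $i=j$, and they are disjoint otherwise. Taking intersection numbers shows that the $c_i$ are linearly independent. They thus form a basis, and $P$ reduces modulo $2$ to the characteristic polynomial of $f_*$ on $H$.

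The pairs $(Y,X_v)$ and $(\bar S,Y)$ give $f$-equivariant exact sequences
\begin{gather*}
0\to H_1(Y)\to H\to\FF_2^{X_v}\to\FF_2\to0,\\
0\to\FF_2\to\FF_2^{X_h}\to H_1(Y)\to H_1(\bar S)\to0.
\end{gather*}
If $\bar P$ is the characteristic polynomial of $f_*$ on $H_1(\bar S)$, it follows that
$$(t+1)^2P(t)=\bar P(t)\prod_{O}\big(t^{|O|}+1\big)\qquad\text{in }\FF_2[t],$$
where $O$ runs over the puncture orbits. The polynomial $\bar P$ is palindromic because $f_*$ preserves the nondegenerate intersection form on $H_1(\bar S)$. Products and quotients of palindromic polynomials are palindromic, so $P$ is too.
\end{proof}

\section{Analysis of the cycles} \label{sec:cycles}

In this section we prove Theorem \ref{thm:matrix}. Let $A$ be as in that theorem, and let $\Gamma$ be the directed graph on $\{1,\dots,n\}$ with $A_{ij}$ edges from $i$ to $j$. A \textbf{cycle} is a closed directed path that repeats no vertex, regarded as a set of edges. Two cycles \textbf{meet} if they share a vertex, and are \textbf{disjoint} otherwise. Primitivity means that $\Gamma$ is strongly connected and that the lengths $|\gamma|$ of its cycles have greatest common divisor $1$.

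Expanding the determinant gives
$$Q(t):=\det(I-tA)=\sum(-1)^r\,t^{|\gamma_1|+\dots+|\gamma_r|},$$
where the sum is over all sets of $r\ge0$ pairwise disjoint cycles. We have $Q(1/\lambda)=0$, and (a) says that $Q(-\lambda)=0$. Condition (b) says that the coefficients of $t^j$ and $t^{n-j}$ in $Q$ have the same parity. In particular, the coefficient of $t^n$ is odd.

Suppose, for a contradiction, that $\lambda^n<\sigma^2$. Put $s=\lambda^{-n/2}$ and $x_\gamma=\lambda^{-|\gamma|}$. Our assumption reads
\begin{equation} \label{eq:small}
s>1/\sigma=\sqrt2-1,\qquad\text{or equivalently}\qquad s^2+2s>1.
\end{equation}
Pairwise disjoint cycles have total length at most $n$, so the product of their weights $x_\gamma$ is at least $s^2$. We will combine this with the following consequence of the AM--GM inequality:
\begin{equation} \label{eq:amgm}
\prod_{i=1}^r(1-u_i)^{1/r}\le1-\prod_{i=1}^ru_i^{1/r}\qquad\text{for }u_1,\dots,u_r\in[0,1].
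\end{equation}

The next lemma can also be read off from McMullen's classification \cite[Theorem 1.6 and Figure 1]{McM15}. Our proof uses the random choice of edges from Wilson's cycle popping algorithm \cite{Wil96}; the resulting events are of the extremal kind considered by Shearer \cite{She85}.

\begin{lemma} \label{lem:three}
If $\Gamma$ has two disjoint cycles, then it has exactly three cycles: two disjoint ones $\alpha,\beta$, and a third one $\gamma$ that meets both.
\end{lemma}

\begin{proof}
By strong connectivity, any two cycles are joined by a chain of cycles in which consecutive members meet. A shortest chain between two disjoint cycles begins with three cycles $\alpha,\gamma,\beta$ as in the statement. If there are further cycles, then one of them, $\delta$, meets $\alpha$, $\beta$ or $\gamma$. We show that this contradicts \eqref{eq:small}.

Take a positive vector $w$ with $Aw=\lambda w$. Let each vertex independently choose one outgoing edge, an edge from $i$ to $j$ being chosen with probability $w_j/(\lambda w_i)$. For a cycle $\eta$, the event $E_\eta$ that all its edges are chosen has probability $x_\eta$. Pairwise disjoint cycles give independent events, and distinct cycles that meet give mutually exclusive events.

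Suppose first that $\delta$ meets $\gamma$. Then $E_\gamma$ excludes $E_\alpha$, $E_\beta$ and $E_\delta$, so none of these three occurs with probability at least $x_\gamma\ge s^2$. We compute this probability and bound it by \eqref{eq:amgm}. According as $\delta$ meets both of $\alpha,\beta$, only one (say $\alpha$), or neither, we get
\begin{align*}
s^2&\le(1-x_\alpha)(1-x_\beta)-x_\delta\le(1-s)^2-s^2,\\
s^2&\le(1-x_\alpha-x_\delta)(1-x_\beta)\le(1-\sqrt2\,s)^2,\\
s^2&\le(1-x_\alpha)(1-x_\beta)(1-x_\delta)\le(1-s^{2/3})^3.
\end{align*}
By \eqref{eq:amgm}, the brackets on the right are nonnegative. So the first two lines give $s\le1/\sigma$, and the third gives $s\le1/\sqrt8<1/\sigma$.

Suppose now that $\delta$ is disjoint from $\gamma$ and meets, say, $\alpha$. The events $E_\alpha\cup E_\delta$ and $E_\beta\cup E_\gamma$ have probabilities $u=x_\alpha+x_\delta$ and $v=x_\beta+x_\gamma$. Since $E_\alpha$ excludes $E_\gamma$, their intersection has probability at most $uv-x_\alpha x_\gamma$. Their union has probability at most $1$, so $x_\alpha x_\gamma\le(1-u)(1-v)$. Also $uv\ge4\sqrt{x_\alpha x_\beta\cdot x_\gamma x_\delta}\ge4s^2$. Now \eqref{eq:amgm} yields
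$$s^2\le\sqrt{x_\alpha x_\gamma}\le1-\sqrt{uv}\le1-2s,$$
again contradicting \eqref{eq:small}.
\end{proof}

\textbf{Proof of Theorem \ref{thm:matrix}.}
There are two cases.

\subsection*{Case 1: there are two disjoint cycles}
Let $a\le b$ and $c$ be the lengths of the cycles $\alpha,\beta$ and $\gamma$ in Lemma \ref{lem:three}. Then
$$Q(t)=(1-t^a)(1-t^b)-t^c,\qquad a+b\le n,\quad c\le n.$$

If $a+b=n$, the product is palindromic of degree $n$, so (b) forces $c=n/2$. Then $Q(1/\lambda)=0$ gives $s=(1-x_\alpha)(1-x_\beta)\le(1-s)^2$. This is false, as $0.4<s\le1$.

If $a+b<n$, then (b) forces $c=n$, and $t^a+t^b+t^{a+b}$ is unchanged modulo $2$ when each exponent $j$ is replaced by $n-j$. For $a=b$ this means $2a=n/2$. For $a<b$ it means $b=n/2$ and $2a+b=n$. In either case $n=4a$ and $b\in\{a,2a\}$, so $a=1$ by primitivity. The equation $Q(-\lambda)=0$ becomes
$$\lambda^4=(1+\lambda)\big(1-(-\lambda)^b\big).$$
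The right side is negative for $b=2$. Hence $b=1$ and $\lambda^2=1+\lambda$, so that $\lambda^n=\mu^4>\sigma^2$, a contradiction.

\subsection*{Case 2: any two cycles meet}
Here $Q(t)=1-\sum_\gamma t^{|\gamma|}$, so $\sum_\gamma x_\gamma=1$. By (b), the number of cycles of length $n$ is odd. If two distinct cycles $\alpha,\beta$ had $|\alpha|+|\beta|=n$, we would get
$$1\ge s^2+x_\alpha+x_\beta\ge s^2+2s,$$
against \eqref{eq:small}. So the number $\epsilon$ of cycles of length $n/2$ is $0$ or $1$, and by (b) every other length below $n$ occurs an even number of times. The characteristic polynomial of $A$ is therefore
$$t^n-1-\epsilon t^{n/2}-2\sum_{i=1}^mt^{a_i},\qquad0\le a_i<n.$$
Put $L=\lambda^n$ and $y_i=\lambda^{a_i}\ge1$. Evaluating at $\lambda$ and at $-1/\lambda$ gives
\begin{align}
L&=1+\epsilon\sqrt L+2\sum_{i=1}^my_i, \label{eq:plus}\\
\sum_{i=1}^m\pm\frac2{y_i}&=1-\frac{(-1)^n}L\pm\frac\epsilon{\sqrt L} \label{eq:minus}
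\end{align}
for some choice of signs. Since $L<\sigma^2=1+2\sigma<6$, equation \eqref{eq:plus} shows that $\epsilon+2m\le4$. Four possibilities remain.

\begin{enumerate}[label=(\roman*)]
\item $m=0$. Every cycle has length $n$ or $n/2$, so $n\le2$ by primitivity.

\item $m=1$, $\epsilon=0$. Write $y=y_1$. The equations say that $L=1+2y$ and $2L=y\big(L-(-1)^n\big)$. For even $n$ we get $L=y^2$, hence $y=\sigma$ and $L=\sigma^2$. For odd $n$ we get $L=y^2+y$, hence $y^2=y+1$ and $L=y^3$. Then the cycles have lengths $n=3a_1$ and $2a_1$, so $n=3$ by primitivity.

\item $m=1$, $\epsilon=1$. By \eqref{eq:plus}, $2y_1=L-\sqrt L-1<\sigma$, so $2/y_1>4/\sigma>3/2$. But $n$ is even, so \eqref{eq:minus} gives $2/y_1\le1-s^2+s\le5/4$.

\item $m=2$, $\epsilon=0$. By \eqref{eq:plus}, $y_1+y_2<\sigma$, so both numbers $2/y_i$ lie in $(\sqrt2,2]$. The left side of \eqref{eq:minus} thus has absolute value above $2\sqrt2$ or below $2-\sqrt2$. But $L\ge5$, so the right side lies in $[4/5,6/5]$.
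\end{enumerate}

Each possibility contradicts $n\ge4$ or $L<\sigma^2$. \qed

The inequality in Theorem \ref{thm:main} follows by applying Theorem \ref{thm:matrix} to the matrix of Lemma \ref{lem:matrix}. Its hypotheses hold by Propositions \ref{prop:eigenvalue} and \ref{prop:parity}.

\section{Sharpness of Theorem \ref{thm:main}} \label{sec:sharpness}

In \cite[Section 5]{LLT24}, following \cite{LS20}, the examples are given by twists and analyzed with a train track. We build flat surfaces directly, so that the maps are visibly pseudo-Anosov. The recutting in Lemma \ref{lem:recut} is close to the staircase moves of Delecroix and Ulcigrai \cite{DU15}.

Fix $k\ge2$. Let $d=1$ for even $k$ and $d=2$ for odd $k$, and put $n=2k$ and $p=k+d$. Then $p$ is coprime to $n$, in particular odd, and $0<p<n$.

Call a family $e=(e_m)_{m\in\ZZ/n}$ of plane vectors \textbf{alternating} if its members lie alternately in the open first and fourth quadrants. Given such a family, let $\Pi_m$ be the parallelogram spanned by $e_m$ and $e_{m+p}$. Each of $\Pi_{m-p}$ and $\Pi_m$ has two sides parallel to $e_m$, a left one and a right one as seen in the direction of $e_m$. Glue the left side of each to the right side of the other by a translation, forming an annulus $C_m$. Doing this for all $m$ produces a closed translation surface $T(e)$, which is connected because $p$ generates $\ZZ/n$. Rotating every parallelogram by $\pi$ about its center defines an involution $\iota$ of $T(e)$.

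\begin{lemma} \label{lem:recut}
Let $u=e_p+e_{-p}$, and obtain $e'$ from $e$ by replacing $e_0$ with $e_0+u$. If $e$ and $e'$ are alternating, then there is an isomorphism of translation surfaces $T(e')\to T(e)$ that respects the vertex sets and the involutions.
\end{lemma}

\begin{proof}
Only the annulus $C_0$ is affected. Let $B$ be the infinite broken line with consecutive vertices $\dots,0,e_p,u,u+e_p,\dots$. Then $C_0$ is the strip between $B$ and $B+e_0$ modulo translation by $u$, and $\iota$ acts on it by $\xi\mapsto e_0+e_p-\xi$. Since $B+u=B$, adding $u$ to $e_0$ changes neither the strip, nor the segments along which it is attached, nor the involution modulo $u$.
\end{proof}

\begin{prop} \label{prop:examples}
Let $\lambda>1$ be the positive root of $t^n-t^p-t^{n-p}-1$. There is an orientation-reversing fully-punctured pseudo-Anosov map $f_k$ with stretch factor $\lambda$ and at least two puncture orbits on an orientable surface of Euler characteristic $-2k$.
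\end{prop}

\begin{proof}
Let $D=\mathrm{diag}(\lambda,-1/\lambda)$ and $v_m=D^m(1,1)$. As $n$ is even and $p$ is odd, both $\lambda$ and $-1/\lambda$ are roots of our polynomial. Hence
$$v_n=v_0+v_p+v_{n-p}.$$
The family $e=(v_0,\dots,v_{n-1})$ is alternating, and $D$ maps $T(e)$ affinely onto $T(v_1,\dots,v_n)$. After a cyclic shift of indices, the latter family is the family $e'$ of Lemma \ref{lem:recut}. We obtain an affine homeomorphism $F$ of $T(e)$ with derivative $D$ that preserves the vertex set and commutes with $\iota$.

The involution exchanges the two glued edges inside each $C_m$. So its fixed points, other than vertices, are the $n$ centers of the parallelograms, and $F$ permutes these too. Since $T(e)$ has $2n$ edges and $n$ faces, removing the vertices and the centers leaves a surface of Euler characteristic $-2n$. On this surface $\iota$ acts freely and preserves orientation.

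The quotient is an orientable surface of Euler characteristic $-n$, with a flat structure that is singular only at punctures. On it, $F$ induces a map $f_k$ with derivative $\pm D$. The vertices and the centers give two disjoint invariant sets of punctures.
\end{proof}

Dividing the equation for $\lambda=\lambda(f_k)$ by $\lambda^k$ gives
$$\lambda^k-\lambda^{-k}=\lambda^d+\lambda^{-d}.$$
In particular $\lambda^k\le3\lambda^2$, so $\lambda\to1$ as $k\to\infty$. Then $\lambda^k-\lambda^{-k}\to2$, that is, $\lambda^k\to\sigma$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Discussion and further questions} \label{sec:discussion}

The hypothesis $n\ge4$ enters only in possibilities (i) and (ii) of Case 2. There it excludes the polynomials $t^2-t-1$ and $t^3-2t-1$, the two exceptions noted in \cite[Remarks 4.3 and 4.5]{LLT24}. Condition (a) cannot be dropped from Theorem \ref{thm:matrix}: the companion matrix of $t^n-2t-1$ is primitive and satisfies (b), yet $\lambda^n\to3$.

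It is conjectured in \cite[Conjecture 7.1]{LLT24} that the stretch factors in Proposition \ref{prop:examples} are minimal for each $k$. We do not prove this. Three of the four estimates in Lemma \ref{lem:three} stop exactly at $\sigma^2$, so more graphs have to be considered beyond that value. It would be interesting to know whether (a) and (b) are still enough to handle them.

\begin{thebibliography}{DLLP26}

\bibitem[BBK12]{BBK12}
J.~Birman, P.~Brinkmann, and K.~Kawamuro.
Polynomial invariants of pseudo-Anosov maps.
\emph{J. Topol. Anal.}, 4:13--47, 2012.

\bibitem[DLLP26]{DLLP26}
P.~Dehornoy, E.~Lanneau, L.~Liechti, and Q.~Perroud.
The orientation-reversing minimal stretch factor problem in small genus, 2026.
arXiv:2610.19828.

\bibitem[DU15]{DU15}
V.~Delecroix and C.~Ulcigrai.
Diagonal changes for surfaces in hyperelliptic components.
\emph{Geom. Dedicata}, 176:117--174, 2015.

\bibitem[FLP12]{FLP12}
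A.~Fathi, F.~Laudenbach, and V.~Po\'enaru.
\emph{Thurston's work on surfaces}.
Mathematical Notes 48, Princeton University Press, 2012.

\bibitem[HT25]{HT25}
E.~Hironaka and C.~C. Tsang.
Standardly embedded train tracks and pseudo-Anosov maps with minimum expansion factor.
\emph{Groups Geom. Dyn.}, 2025. arXiv:2210.13418.

\bibitem[Lie24]{Lie24}
L.~Liechti.
On the minimal spectral radii of skew-reciprocal integer matrices.
\emph{New York J. Math.}, 30:307--322, 2024.

\bibitem[LLT24]{LLT24}
E.~Lanneau, L.~Liechti, and C.~C. Tsang.
Minimal stretch factors of orientation-reversing fully-punctured pseudo-Anosov maps, 2024.
arXiv:2402.15369.

\bibitem[LS20]{LS20}
L.~Liechti and B.~Strenner.
Minimal pseudo-Anosov stretch factors on nonoriented surfaces.
\emph{Algebr. Geom. Topol.}, 20(1):451--485, 2020.

\bibitem[McM15]{McM15}
C.~T. McMullen.
Entropy and the clique polynomial.
\emph{J. Topol.}, 8(1):184--212, 2015.

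\bibitem[She85]{She85}
J.~B. Shearer.
On a problem of Spencer.
\emph{Combinatorica}, 5:241--245, 1985.

\bibitem[Vee82]{Vee82}
W.~A. Veech.
Gauss measures for transformations on the space of interval exchange maps.
\emph{Ann. of Math. (2)}, 115:201--242, 1982.

\bibitem[Wil96]{Wil96}
D.~B. Wilson.
Generating random spanning trees more quickly than the cover time.
In \emph{Proceedings of the 28th ACM Symposium on Theory of Computing}, pages 296--303, 1996.

\end{thebibliography}

\end{document}
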